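\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\B{\mathcal{B}}
\newcommand{\re}{\mathop{\rm Re}\nolimits}
\newcommand{\im}{\mathop{\rm Im}\nolimits}
\newcommand{\Cl}{\mathop{\rm Cl}\nolimits}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{On the Kaplan-Boothby theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Kaplan and Boothby showed that the orbits of a plane flow whose singular points are all saddles are, up to a homeomorphism, the level curves of a function harmonic either in a disk or in the whole plane. Their theorem does not say when the whole plane can be used.

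We answer this question with a necessary and sufficient condition, which compares the two sides of an orbit at each of its ends separately. We also characterize the continuous functions on $\R^2$ that become harmonic after a homeomorphism of $\R^2$. This settles the two-dimensional case of a problem of Rubel.
\end{abstract}

\section{The Kaplan-Boothby theorem}

Which continuous functions on $\R^n$ can be made harmonic by a homeomorphism of $\R^n$? The question is due to L.~A. Rubel \cite[Problem~3.20]{HL}, and its origin is two-dimensional. W.~Kaplan \cite{Ka1} proved that every foliation of the plane is homeomorphic to the family of level curves of a harmonic function, and W.~M. Boothby \cite{Bo1,Bo2} allowed saddles. Analogous results for functions are due to Y.~T\^oki \cite{To} and to J.~Jenkins and M.~Morse \cite{JM}. These theorems end with an appeal to uniformization, so the harmonic function may be defined only in a disk. The alternative cannot be removed: Kaplan and Boothby deduced from Picard's theorem that some families never occur in the whole plane. The introduction of \cite{EP} surveys this work and lists Rubel's problem as open, also in the relaxed form where only the level curves are prescribed. (Foliations of hyperbolic type are also the subject of the note \cite{ZM}, which we have not been able to consult.) To our knowledge no necessary and sufficient condition was available for the whole plane, even in the absence of saddles. Theorems~\ref{flows} and~\ref{functions} give one for each form of the problem. We say nothing about $n\geq 3$.

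A related result is the correction of the Markus-Neumann theorem by J.~G. Esp\'in Buend\'ia and V.~Jim\'enez L\'opez \cite{EJ}. They observed that a strip of orbits must be cut by a transversal, and the boundaries of its forward and backward halves inspected one at a time \cite[Definition~2.2]{EJ}. They also saw that the point at stake is whether certain transversals are complete \cite[Proposition~3.1]{EJ}. Our condition resembles the first of these ideas. The core of our proof, Proposition~\ref{key}, turns that condition into a supply of transversals that are complete in the sense defined below.

We now fix the terminology. Throughout, $\Phi$ is a continuous flow on $\R^2=\C$. The orbit of $p$ is $\varphi(p)$, and its positive semi-orbit is $\varphi(p,+)$. A \emph{topological equivalence} is a homeomorphism carrying orbits onto orbits and preserving time directions. Each regular point $p$ has a \emph{tubular neighbourhood}, in which the flow is equivalent to the horizontal flow in a square. The vertical segments of the square give \emph{transversals}, and $p$ splits a transversal through it into a \emph{couple of lateral transversals}.

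A singular point is a \emph{saddle} if the flow near it is equivalent to that of $z'=\bar z^k$ near $0$, for some $k\geq 1$. We call $\Phi$ a \emph{saddle flow} if all its singular points, if any, are saddles. The \emph{potential flow} of a nonconstant entire function $f$ is the flow of
$$z'=\frac{\overline{f'(z)}}{1+|f'(z)|^2}.$$
It is a saddle flow. Along its regular orbits $\im f$ is constant and $\re f$ increases.

A \emph{height function} for a saddle flow is a continuous function $u$ which is constant on orbits and strictly monotone on transversals. We call $u(p)$ the \emph{height} of $p$. Such a function has no local extrema. Hence each level set is a locally finite graph without circles, whose edges are regular orbits and whose vertices are saddles, of degree at least four. In particular there are no periodic orbits. An orbit whose height is not among the countably many heights of saddles is a properly embedded line. We call such an orbit $\Lambda$ \emph{dividing}. It splits the plane into two invariant regions. Close to $\Lambda$ we have $u>u(\Lambda)$ in one of them, said to be \emph{above} $\Lambda$, and $u<u(\Lambda)$ in the other, which is \emph{below} $\Lambda$.

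A \emph{section} is a continuous map $\gamma$ from an interval into the set of regular points such that $u(\gamma(y))=y$. Thus sections are transversals parametrized by height. A section is \emph{complete} if it is defined on $\R$. Two sections $\gamma,\gamma'$ \emph{share} the height $y$ if $\gamma(y)$ and $\gamma'(y)$ lie on the same orbit.

\begin{proposition}\label{share}
The heights shared by two sections $\gamma,\gamma'$ form an interval, open in their common domain. On it $\gamma'(y)=\Phi_{\tau(y)}(\gamma(y))$, with $\tau$ continuous.
\end{proposition}

\begin{proof}
Openness and continuity follow by covering an arc of orbit with tubular neighbourhoods. Suppose that $y_1<y<y_2$, and that $y_1,y_2$ are shared but $y$ is not. The two sections and two arcs of orbits form a closed curve which meets the level set $\{u=y\}$ only at $\gamma(y)$ and $\gamma'(y)$. These points lie on different edges. Since all vertices have degree at least four, the level set contains a properly embedded line passing through $\gamma(y)$ and missing $\gamma'(y)$. The closed curve crosses this line exactly once, which is impossible.
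\end{proof}

Inside a shared interval we can therefore \emph{pass} from $\gamma$ to $\gamma'$, by means of a section $y\mapsto\Phi_{\lambda(y)\tau(y)}(\gamma(y))$ with $\lambda$ going from $0$ to $1$.

Next we recall a one-sided version of the classical notions of prolongation and of inseparable leaves (see \cite{HR} for the latter).

\begin{definition}
Let $L$ be a lateral transversal at a regular point $p$. A regular point $q\notin\varphi(p)$ is a \emph{forward prolongation of $p$ along $L$} if $\Phi_{t_n}(p_n)\to q$ for some points $p_n\in L$ with $p_n\to p$ and some $t_n>0$. \emph{Backward} prolongations are defined by taking $t_n<0$.
\end{definition}

Necessarily $|t_n|\to\infty$, so this is a relation between the orbits $\varphi(p)$ and $\varphi(q)$ which depends only on the side where $L$ lies. Given a height function, we speak of prolongations \emph{from above} and \emph{from below}. Let $\gamma,\gamma'$ be sections through $p$ and $q\notin\varphi(p)$. By Proposition~\ref{share}, $q$ is a forward prolongation of $p$ from below if and only if $u(q)=u(p)$ and $\gamma'(y)\in\varphi(\gamma(y),+)$ for all $y<u(p)$ close to $u(p)$. It follows that this relation is a strict partial order on the set of regular orbits.

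The classical result reads as follows.

\begin{theorem}[the Kaplan-Boothby theorem \cite{Ka1,Bo1,Bo2}]\label{KB}
The orbits of a saddle flow are carried by some homeomorphism onto the level curves and critical points of a nonconstant function harmonic in $\C$ or in the unit disk. In particular, every saddle flow has a height function.
\end{theorem}

\section{Obstructions to realization in the whole plane}

The standard example where the disk is needed is the Reeb flow, with height function $(x^2-1)e^y$. The lines $x=\pm1$ are prolongations of each other from the inner side, and have no prolongations from the outer side. One may guess that this asymmetry is the only obstruction. To see that it is not, compare
$$u_1(x,y)=e^y\sin x,\qquad u_2(x,y)=e^{y\sin x}\sin x.$$
Neither function has critical points. For both, the only orbits with prolongations are the lines $x=k\pi$, and each of these lines has prolongations from both sides. The function $u_1$ is harmonic. In every strip between consecutive lines, its level curves turn around nearer and nearer to the lower end of the strip as they approach the lines. The level curves of $u_2$ inside the strips are the graphs
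$$y=\frac{\log(c/\sin x)}{\sin x},$$
and they turn around alternately at the lower and at the upper end. Thus, for $u_2$, each line has only a forward prolongation from one side and only a backward prolongation from the other. It will follow from Theorem~\ref{flows} that this flow is not equivalent to a potential flow.

As in \cite{EJ}, then, the two ends of an orbit have to be treated separately. There is one further point: the prolongation from the second side may be supplied by nearby orbits, provided that it comes from their far side. This leads to the following definition.

\begin{definition}\label{balanced}
A saddle flow is \emph{balanced} if the following holds for every couple $L,L'$ of lateral transversals at a regular point $p$. If $p$ has a forward (respectively, backward) prolongation along $L'$, then some $p^*\in L\cup\{p\}$ has a forward (respectively, backward) prolongation along the part of $L$ which lies beyond $p^*$, as seen from $p$.
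\end{definition}

Since $L$ may be as short as we like, in terms of a height function this means:
\begin{itemize}
\item[(B)] if $\gamma$ is a section defined near $y$, and $\gamma(y)$ has a forward prolongation from above, then there are heights $s\leq y$, arbitrarily close to $y$, such that $\gamma(s)$ has a forward prolongation from below;
\end{itemize}
together with the three statements obtained by reversing time, height or both. The case $s=y$ is allowed. A semi-orbit tending to a saddle has prolongations from both sides, so the condition only concerns semi-orbits tending to infinity.

Our main results are these.

\begin{theorem}\label{flows}
A flow on the plane is topologically equivalent to the potential flow of an entire function if and only if it is a balanced saddle flow.
\end{theorem}

\begin{theorem}\label{functions}
Let $u:\R^2\to\R$ be continuous and nonconstant. There is a homeomorphism $h$ of $\R^2$ such that $u\circ h$ is harmonic if and only if $u$ is a height function for a balanced saddle flow and every regular point lies on a complete section.
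\end{theorem}

\begin{remark}
The flow in Theorem~\ref{functions} is determined by $u$, up to its time parametrization and a global reversal of time. So the conditions refer to $u$ alone. Every pseudoharmonic function on the plane, that is, every function which is locally nonconstant and harmonic up to a local homeomorphism, is a height function for some saddle flow \cite{To,JM}. The function $e^y$ shows that the condition on sections cannot be dropped.
\end{remark}

If $f$ has no critical points, then $f'=e^{-g}$ with $g$ entire, and $\overline{f'}$ is a positive multiple of $e^g$. Hence:

\begin{corollary}
A plane flow without singular points is topologically equivalent to the (possibly incomplete) flow of an entire vector field $z'=e^{g(z)}$ if and only if it is balanced.
\end{corollary}

An orbit with a prolongation is a separator in the sense of \cite[Definition~2.2]{EJ}, because the prolongation is an extra orbit in the boundary of one of the halves of any strong strip around it. Taking $L$ short in Definition~\ref{balanced}, we get:

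\begin{corollary}
Suppose that each compact transversal arc of a saddle flow meets finitely many separators. Then the flow is equivalent to a potential flow if and only if every orbit with a forward (respectively, backward) prolongation from one side also has one from the other side.
\end{corollary}

We end this section with the ``only if'' parts of both theorems. They rest on a variant of the Gross star theorem due to Kaplan \cite{Ka2}, whose short proof we include. We write $D(\xi)=\iint|\nabla\xi|^2$ for the Dirichlet integral, which is a conformal invariant.

\begin{proposition}\label{gross}
Let $f$ be a nonconstant entire function. Let $A$ be an arc without critical points which $f$ maps homeomorphically onto a horizontal (respectively, vertical) segment. For almost every point of the segment, the vertical (respectively, horizontal) line through it lifts to a curve which passes through $A$ and avoids the critical points.
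\end{proposition}

\begin{proof}
It suffices to consider upward half-lines and $f(A)=[a,b]\subset\R$. Let $\ell(x)\in(0,\infty]$ be the largest number such that $x+i[0,\ell(x))$ has a lift starting at $A$ and avoiding the critical points. The function $\ell$ is lower semicontinuous, and the lifts define a univalent branch $\psi$ of $f^{-1}$ on $\{a<x<b,\ 0<y<\ell(x)\}$.

Fix $M>0$, and let $X$ be the set of those $x$ with $\ell(x)\leq M$ which are not real parts of critical values. For $x\in X$ the lift tends to infinity. So, if $\xi$ is smooth, compactly supported and equal to $1$ on $A$, then
$$1\leq M\int_0^{\ell(x)}|\nabla(\xi\circ\psi)|^2\,dy\qquad(x\in X).$$
Hence the measure of $X$ is at most $MD(\xi)$. In $\C$ we can make $D(\xi)$ arbitrarily small, so $X$ is a null set.
\end{proof}

\begin{proof}[Proof of the ``only if'' parts]
All the conditions are invariant under homeomorphisms, so let $\Phi$ be the potential flow of $f$, and $u=\im f$. By Proposition~\ref{gross}, each regular orbit meets a complete section. Moving this section with the flow, we can make it pass through any given point of the orbit.

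Now suppose that $p$ has a forward prolongation $q$ from below. The other three cases reduce to this one by means of $-f(z)$ and $\overline{f(\bar z)}$. Assume $f(p)=0$, and let $\gamma:[-\eta,\eta]\to\C$ be the section through $p$ with $f(\gamma(y))=iy$, where $\eta$ is as small as we like. For each $t>0$ we have, with the notation of the definition of prolongation,
$$\re f(\Phi_t(p))=\lim_n\re f(\Phi_t(p_n))\leq\lim_n\re f(\Phi_{t_n}(p_n))=\re f(q).$$
Thus $\re f\leq b:=\re f(q)$ on $\varphi(p)$, and $b>0$.

By Proposition~\ref{gross} there is $y_1\in(0,\eta)$ such that $\re f$ takes all real values on $\varphi(\gamma(y_1))$. A second application gives a complete section $\gamma'$ meeting this orbit, on which $\re f$ is a constant greater than $b$. The sections $\gamma$ and $\gamma'$ share $y_1$ but not $0$. Let $s\in[0,y_1)$ be the lower endpoint of their shared interval. For $y\in(s,y_1]$ we have $\gamma'(y)\in\varphi(\gamma(y),+)$, since $\re f$ is larger at $\gamma'(y)$. Therefore $\gamma'(s)$ is a forward prolongation of $\gamma(s)$ from above, and the flow is balanced.
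\end{proof}

\section{How to obtain complete transversals}

In this section $\Phi$ is a balanced saddle flow, and $u$ is a height function such that every regular point lies on a complete section. We look for a function $v$, increasing along the orbits, such that the conformal structure defined by $v+iu$ is that of $\C$. It will be a sum of functions, each of which grows only across one thickened section. Here we construct the sections.

A \emph{band} is a set
$$B=\{\Phi_{t\tau(y)}(\gamma(y)):\ 0\leq t\leq1,\ y\in\R\},$$
where $\gamma$ is a complete section and $\tau$ is positive and continuous. It is closed, and it is bounded by two complete sections, its \emph{entry side} $t=0$ and its \emph{exit side} $t=1$. Its complement has two components, \emph{upstream} and \emph{downstream} of $B$, bounded respectively by these sides. An orbit meets $B$ in at most one arc. Let $r_B$ be the function equal to $0$ upstream, to $t$ on $B$ and to $1$ downstream. It is continuous and nondecreasing along orbits. We apply Proposition~\ref{share} to bands through either of their sides.

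A \emph{system} is a finite nonempty family $\B$ of pairwise disjoint bands which is connected in the following sense: any two members are the ends of a chain of members in which consecutive ones are met by a common orbit. Hence, if a dividing orbit meets no band of $\B$, then all bands lie on the same side of it.

Suppose that some orbit, after leaving $B\in\B$, next meets $B'\in\B$. Then no band of $\B$ separates $B$ from $B'$, so the same happens at every height shared by $B$ and $B'$. We call this open interval of heights the \emph{joint} $J(B,B')$ of the exit side of $B$ with the entry side of $B'$. In all other cases we put $J(B,B')=\emptyset$. The finite endpoints of the joints are the \emph{corners} of $\B$.

The joints of a given side are pairwise disjoint. The remaining heights are said to be \emph{exposed} on that side. They form a closed set with finitely many components, and the nondegenerate components are the \emph{exposed intervals}. Finally, a regular point is \emph{forward free} if its positive semi-orbit meets no band of $\B$. \emph{Backward free} points are defined similarly.

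We shall enlarge systems in two ways. The first one does not use the balance condition. A \emph{box} is a set $Q=\{\Phi_t(\sigma(y)):0\leq t\leq a,\ y\in I\}$, where $a>0$ and $\sigma$ is a section on a nondegenerate compact interval $I$. Its \emph{plaques} are the open arcs $\{\Phi_t(\sigma(y)):0<t<a\}$.

\begin{proposition}\label{light}
Let $\B$ be a system and $Q$ a box, and suppose that some orbit meets both $Q$ and a band of $\B$. Then there is a system $\B'\supset\B$ such that every plaque of $Q$ meets the interior of a band of $\B'$.
\end{proposition}

\begin{proof}
The heights of the plaques which miss the interiors of the bands of $\B$ form a compact set $Z$, and each such plaque has points outside all the bands. So there are finitely many compact intervals $I_j\subset I$ covering $Z$, and distinct times $t_j\in(0,a)$, such that the arcs $\Phi_{t_j}(\sigma(I_j))$ miss the bands. These arcs are pairwise disjoint.

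We extend them, one after another, to complete sections. At each step the obstacles to be avoided are the bands, the remaining arcs and the sections already completed. To extend an arc upwards, follow a complete section through its top point. If this meets an obstacle, leave it just before the first meeting and run parallel to the obstacle, on the side from which we arrive, at a time distance small enough to miss the other obstacles. (If we arrive at the lower endpoint of an arc, prolong that arc slightly and use either side.) If the obstacle is unbounded, we continue in this way forever. If it is an arc, we go past its top height and start again. No arc is met twice, so the process ends. The downward extension is analogous.

Thicken the new sections to bands containing them in their interiors, and so thin that all bands remain disjoint. This gives $\B'$. For each band of $\B'$, the heights in $I$ that it shares with $\sigma$ form an open subset of $I$. These sets cover $I$, and they are nonempty for all the new bands and for at least one old band. Since $I$ is connected, $\B'$ is a system.
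\end{proof}

The second enlargement is the heart of the proof. It has an obvious counterpart for entry sides and backward free points, which we use without further comment.

\begin{proposition}\label{key}
Let $\B$ be a system, $N\subset\R$ a bounded open set containing its corners, and $E$ an exposed interval of the exit side of $B\in\B$. Then there is a band $H$, consisting of forward free points, such that $\B\cup\{H\}$ is a system and the following hold.
\begin{itemize}
\item[(a)] All bands of $\B$ are upstream of $H$. The joints of $\B$ are joints of the new system, and all corners of the new system lie in $N$.
\item[(b)] $J(B,H)$ meets $E$ and contains $E\setminus N$.
\item[(c)] The exposed heights of the entry side of $H$ consist of finitely many points and at most two half-lines.
\item[(d)] Suppose that, for $\B$, the entry side of $C\in\B$ is exposed at all heights, and that the half-line $R$ is an exposed interval of its exit side. Then $J(C,H)$ either misses $R$ or contains $R\setminus N$.
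\end{itemize}
\end{proposition}

\begin{proof}
We write $\gamma_C$ for the exit side of a band $C$.

\emph{Step 1: turning off near a corner.} Let $E'$ be an exposed interval of $\gamma_C$ with $y=\sup E'<\infty$, and let $y_-<y$ be an interior point of $E'$. Call an orbit $m$ a \emph{branch} if it is a forward prolongation of $\gamma_C(s)$ from below, for some $s\in(y_-,y]$.

Branches exist. Indeed, $y$ is the lower endpoint of a joint $J(C,C')$, so the point of height $y$ on the entry side of $C'$ is a forward prolongation of $\gamma_C(y)$ from above, and (B) applies.

A branch $m$ of height $s$ meets no band. It does not meet $C$, because $m\neq\varphi(\gamma_C(s))$. If it met another band, then so would $\varphi(\gamma_C(s'),+)$ for $s'<s$ close to $s$, whereas these heights are exposed.

Say that $m$ is \emph{blocked} by $C'\in\B$ if some point of the entry side of $C'$ is a forward prolongation of $m$ from above. We claim that some branch is not blocked by any band.

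Suppose otherwise. Let $m$ be a branch of height $s$, and $\sigma$ a short section through a point of $m$. As $m$ is blocked, (B) gives $s_1\leq s$, as close to $s$ as we wish, such that $\sigma(s_1)$ has a forward prolongation $m_1$ from below. If $s_1<s$, then $\sigma(s_1)\in\varphi(\gamma_C(s_1))$, so $m_1$ is a branch. If $s_1=s$, then $m_1$ is a branch by transitivity. Repeating the argument we get an infinite sequence of branches. They are pairwise distinct, since the heights do not increase and those of equal height are strictly ordered.

Hence two distinct branches $m$ and $m'$, of heights $s\geq s'$, are blocked by the same band $C'$. Pass from $\gamma_C$ to a section through $m$ just below $s$, and from this to the entry side of $C'$ just above $s$. We get a complete section $\sigma_m$ with $\sigma_m(s)\in m$, which shares all heights less than $s$ with $C$ and all heights greater than $s$ with $C'$. Define $\sigma_{m'}$ likewise. These two sections share all heights less than $s'$ and all heights greater than $s$. By Proposition~\ref{share} they share $s$, that is, $\sigma_{m'}(s)\in m$. If $s=s'$ this says that $m=m'$, and if $s>s'$ it says that $m$ meets $C'$. Both are impossible, and the claim is proved.

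\emph{Step 2: construction of $H$.} We build a complete section $\gamma$ of forward free points. Start at $\gamma(y_0)=\Phi_1(\gamma_B(y_0))$, with $y_0$ interior to $E$. We describe the upward phase; the downward phase is symmetric.

Suppose that $\gamma$ has reached a point $\Phi_t(\gamma_C(y'))$, with $t>0$ and $y'$ interior to an exposed interval $E'$ of $\gamma_C$. We then \emph{follow} $C$, that is, we continue along $\Phi_t\circ\gamma_C$. If $E'$ is unbounded above, we do so forever.

Otherwise $y=\sup E'$ is a corner. Choose $y_-\in(y',y)$ with $[y_-,y]\subset N$. Step~1 gives an unblocked branch $m$, of height $s\in(y_-,y]$. Let $\sigma$ be a short section through a point of $m$. Follow $C$ until just below $s$, pass to $\sigma$, and continue along $\sigma$ until just above $s$. All these points are forward free: below $s$ because the heights are exposed, at $s$ because $m$ meets no band, and above $s$ because $m$ is not blocked. We call $s$ a \emph{turning height}.

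By Proposition~\ref{share}, the orbits of $\sigma$ at heights slightly greater than $s$ all meet the same bands, in the same order. If they meet some band, let $C_1$ be the last one. These heights are exposed on $\gamma_{C_1}$, so we can repeat the procedure with $C_1$. No band is followed twice, because the heights that $\gamma$ shares with a band form an interval containing no turning height. Hence there are finitely many repetitions.

If these orbits meet no band, choose a dividing orbit $\Lambda$ among them. All bands lie on one side of $\Lambda$. It is the lower side, since $\gamma(y_0)$ is below $\Lambda$ and its orbit meets $B$. From the point where $\gamma$ crosses $\Lambda$, continue along any complete section. It stays above $\Lambda$, so its orbits meet no band.

When both phases are finished, put $H=\{\Phi_t(\gamma(y)):0\leq t\leq1,\ y\in\R\}$.

\emph{Step 3: verification.} The points of $H$ are forward free. So $H$ misses the bands of $\B$ and all arcs of orbits between them, and the old joints are unchanged. The band $B$ is upstream of $H$. If another band were downstream, then by connectedness of $\B$ some orbit would meet a band upstream of $H$ and a band downstream of it, and $H$ would contain points which are not forward free.

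The new joints are the intervals $J(C,H)$, one for each band $C$ that was followed, and their finite endpoints are the turning heights. These lie in $N$. The remaining heights of the entry side of $H$ are the turning heights and the half-lines, at most two, on which the orbits meet no band of $\B$. This proves (a) and (c). Statement (b) follows from the choice of $y_-$ and of its analogue in the downward phase.

To prove (d), assume that $R=[c,\infty)$, say, and that $J(C,H)=(s_1,s_2)$ meets $R$. Then $J(C,H)\subset R$. If $C=B$, then $R=E$ and (b) applies. So let $C\neq B$, and let $\Lambda$ be any dividing orbit which meets $C$ at a height $y'>c$. It meets no other band of $\B$. Orbits that meet both $C$ and another band of $\B$ do so at heights less than $c$, so all other bands of $\B$ are below $\Lambda$, by connectedness. In particular the part of $H$ with heights in $J(B,H)$ is below $\Lambda$.

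If $s_1>c$, take $y'\in(c,s_1)$. Then $\Lambda$ misses $H$, although $H$ has points on both of its sides. Hence $s_1=c$. Next take $y'\in(s_1,s_2)$. Now $\Lambda$ crosses $H$ at height $y'$, so $J(B,H)\subset(-\infty,y')$. Thus $C$ was followed in the upward phase, and $s_2=\infty$ by construction. Since $c\in N$, we get $J(C,H)\supset R\setminus N$.
\end{proof}

We now iterate, surrounding a system by layers of bands. What matters is that the number of bands per layer stays bounded.

Fix a system $\B_0$ and a finite nonempty set $Y\subset\R$ containing its corners. Let $\delta>0$ be less than a third of the distance between any two points of $Y$. Put $N=Y+(-\delta,\delta)$, and call the $|Y|+1$ components of $\R\setminus N$ \emph{cells}. If the corners of a system lie in $N$, then on any side of any band each cell is either exposed or contained in a joint.

\begin{proposition}\label{layers}
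Let $c_0=4(|Y|+1)|\B_0|$. For every such $\delta$ and every $n\geq1$, finitely many applications of Proposition~\ref{key} yield a system $\B_0\cup\B_1\cup\dots\cup\B_n$ with the following properties.
\begin{itemize}
\item[(a)] Its corners lie in $N$, and $0\leq|\B_k|\leq c_0$ for all $k$.
\item[(b)] Each band not in $\B_0$ has a side, called \emph{outer}, which is exposed at all heights. All other sides are called \emph{inner}.
\item[(c)] If $k<n$, no cell is exposed on an inner side of a band of $\B_k$.
\item[(d)] If the joint of a band of $\B_k$ with a band of $\B_{k'}$ contains a cell, then $|k-k'|\leq1$.
\end{itemize}
\end{proposition}

\begin{proof}
Suppose $\B_0,\dots,\B_k$ have been built. As long as some band of $\B_k$ has an exposed cell on an inner side, apply Proposition~\ref{key} to the exposed interval containing it, and put the new band in $\B_{k+1}$. Its inner side is the one facing the earlier bands. Each step covers at least one of the finitely many cells concerned, and covered cells stay covered. So the process stops, and (c) holds.

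When a band $H$ is added, all other bands lie on its inner side. This remains true afterwards, since each later band is joined to some inner side by an arc of orbit which crosses no band. Hence (b) holds. While $\B_{k+1}$ is being built, exposed cells on inner sides occur only in $\B_k\cup\B_{k+1}$, and this gives (d).

It remains to count. Clearly $|\B_1|\leq2(|Y|+1)|\B_0|$. By parts (c) and (d) of Proposition~\ref{key}, at any moment each exposed cell on the inner side of an added band lies in an exposed half-line. When $\B_1$ is complete there are at most $2|\B_1|\leq c_0$ such half-lines. Each later step is applied to one of them, and leaves only a bounded part of it exposed. The new band then has an unbounded joint, so its inner side has at most one exposed half-line. Thus the number of these half-lines never increases. Since each band of $\B_{k+1}$ uses up a half-line of $\B_k$, we get $|\B_{k+1}|\leq c_0$.
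\end{proof}

\section{How to prove Theorems~\ref{flows} and~\ref{functions}}

We keep the assumptions of the previous section until Theorem~\ref{functions} is proved. Giving a \emph{weight} $w_B>0$ to a band $B$ identifies it, by means of $(w_Br_B,u)$, with the Euclidean strip $[0,w_B]\times\R$. The next estimate is modelled on the classical fact that a simply connected surface with finitely many logarithmic branch points is parabolic \cite{Ne}. The layers play the role of the sheets around those points.

\begin{proposition}\label{energy}
Let $\B_0$ be a system with weights, $K$ a closed disk in the interior of one of its strips, and $\epsilon>0$. Then there are an enlargement as in Proposition~\ref{layers}, weights for the new bands, and compactly supported Lipschitz functions $\xi_B$ on all the strips, such that:
\begin{itemize}
\item[(i)] the function on the strip containing $K$ equals $1$ on $K$, and $\sum_BD(\xi_B)<\epsilon$;
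\item[(ii)] on each side of $B$, $\xi_B$ vanishes outside a compact subset of the union of the joints of that side;
\item[(iii)] at each height in $J(B,B')$, the value of $\xi_B$ on the exit side of $B$ equals that of $\xi_{B'}$ on the entry side of $B'$.
\end{itemize}
\end{proposition}

\begin{proof}
Fix $Y$ as before. In the strip of a band $B$, let $A_B$ be the set of points of the inner sides with height in $Y$, and let $d_B$ be the distance to $A_B$. On an inner side, $d_B$ is just the distance from the height to $Y$. Choose $T_0\geq2$ with $|\log d_B|\leq T_0$ on $K$. Let $T>2T_0$ be large. Apply Proposition~\ref{layers} with $\delta<e^{-T}$ and $n>T+1$, and give the weight $2e^T$ to every new band.

Put $\theta_B=0$ for $B\in\B_0$. Now let $B\in\B_k$, $k\geq1$. Its inner side is split by $A_B$ into $|Y|+1$ intervals, each containing one cell. Let $P$ be the union of those intervals whose cell is not contained in a joint with a band of $\B_{k-1}$. Define
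$$\theta_B(z)=k-1+\frac1\pi\,(\text{angle subtended by $P$ at $z$}).$$
Then $k-1\leq\theta_B\leq k$. The angle is a signed sum of functions $\arg(z-a)$, $a\in A_B$, plus a constant, so $|\nabla\theta_B|\leq|Y|/d_B$. By Proposition~\ref{layers}(d), on a cell joining a band of $\B_k$ with a band of $\B_{k'}$ both functions $\theta$ take the value $\min\{k,k'\}$.

Let $\rho_B=\max\{|\log d_B|,\theta_B\}$ and $\xi_B=\chi\circ\rho_B$, where $\chi=1$ on $[0,T_0]$, $\chi=0$ on $[T,\infty]$, and
$$\chi(t)=\frac{\log(T/t)}{\log(T/T_0)}\qquad(T_0\leq t\leq T).$$
Then $\xi_B$ vanishes where $d_B\leq e^{-T}$ or $d_B\geq e^T$, and vanishes identically if $B\in\B_n$. In particular it vanishes on outer sides, and on inner sides at heights near $\Cl N$. It is therefore Lipschitz and compactly supported, and (ii) and (iii) follow from Proposition~\ref{layers}. Clearly it equals $1$ on $K$.

Consider the measure $d\mu=d_B^{-2}\,dx\,dy$ on the disjoint union of the strips, and let $\rho$ be the function given by the $\rho_B$. In each strip the set $\{|\log d_B|\leq t\}$ has measure at most $4\pi t|A_B|\leq8\pi|Y|t$. Moreover, $\theta_B\leq t$ is only possible in the layers $\B_k$ with $k\leq t+1$. Hence, for $t\geq2$,
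$$\mu\{\rho\leq t\}\leq8\pi|Y|c_0\,t(t+2)\leq c_1t^2,\qquad c_1=16\pi|Y|c_0.$$
Since $|\nabla\rho_B|\leq|Y|/d_B$ almost everywhere, splitting $[T_0,T]$ into dyadic intervals gives
$$\sum_BD(\xi_B)\leq\frac{|Y|^2}{\log^2(T/T_0)}\int_{\{T_0\leq\rho\leq T\}}\frac{d\mu}{\rho^2}
\leq\frac{4c_1|Y|^2\,(1+\log_2(T/T_0))}{\log^2(T/T_0)}.$$
As $c_1$, $Y$ and $T_0$ do not depend on $T$, this is less than $\epsilon$ when $T$ is large.
\end{proof}

\begin{proof}[Proof of the ``if'' part of Theorem~\ref{functions}]
Fix a band $B_*$ of weight $1$, a closed disk $K$ in the interior of its strip, and a point $z_0\in K$. Choose a sequence of boxes $Q_1,Q_2,\dots$ such that every regular point is interior to arbitrarily small members of the sequence. The set of regular points is connected, so we can arrange that $Q_1$ meets $B_*$ and that each later box meets an earlier one.

\emph{The bands.} We start from the system $\{B_*\}$ and enlarge it in stages. At stage $j$ we first apply Proposition~\ref{light} to $Q_j$. The bands so added are called \emph{light}, and they receive positive weights with sum at most $2^{-j}\min\{1,\epsilon_1,\dots,\epsilon_{j-1}\}$. We then apply Proposition~\ref{energy} with $\epsilon=1/j$. The bands so added are called \emph{heavy}. Let $\xi_B^j$ be the resulting functions. For each joint $J$ of the system at the end of stage $j$, let $\xi^j_J:J\to\R$ be the common boundary value given by (iii). Finally, choose $\epsilon_j>0$ so that
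\begin{equation}\label{gap}
\epsilon_j\sum_J\int_J|(\xi_J^j)'(y)|^2\,dy<\frac1j.
\end{equation}
The light bands of all later stages have total weight at most $\epsilon_j$.

The family of heavy bands is locally finite. Indeed, given a point $z$, choose small boxes of the sequence around $\Phi_1(z)$ and $\Phi_{-1}(z)$ if $z$ is regular, and around a point of each separatrix if $z$ is a saddle. Then $z$ has an open neighbourhood $V$ such that both semi-orbits of any $z'\in V$ with $u(z')\neq u(z)$ contain a plaque of one of these boxes. From some stage on, such points $z'$ are neither forward nor backward free. A band which meets $V$ contains such points, so no heavy band of a later stage meets $V$.

\emph{The conjugate function.} Define
$$v=\sum_Bw_B\,\bigl(r_B-r_B(z_0)\bigr),\qquad F=v+iu,$$
the sum being over all bands. The light weights are summable. On a closed Euclidean disk centred at $z_0$, the term of a band which misses the disk is zero, so only finitely many heavy bands contribute. Hence $v$ is continuous.

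Every term is nondecreasing along orbits. Each nondegenerate arc of a regular orbit contains a plaque of some $Q_j$, and so it meets the interior of a band. Therefore $v$ is strictly increasing along regular orbits. It follows that $F$ is injective on tubular neighbourhoods, and so it is a local homeomorphism at regular points.

Let $p$ be a saddle. Near $p$ we have $u\neq u(p)$ off the separatrices, and $v\neq v(p)$ on them. So $F\neq F(p)$ in $\Delta\setminus\{p\}$, for a small closed disk $\Delta$ around $p$. Let $W$ be an open disk centred at $F(p)$ and missing the image of the boundary of $\Delta$. Then $F$ is a proper local homeomorphism from $(F^{-1}(W)\cap\Delta)\setminus\{p\}$ to $W\setminus\{F(p)\}$, hence a finite covering. Thus $F-F(p)$ has the form $z^k$ in a suitable continuous chart at $p$, with $k\geq2$ because there are $2k$ separatrices.

Consequently the plane carries a structure of Riemann surface, say $S$, for which $F$ is holomorphic and has the saddles as its critical points.

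\emph{The conformal type.} On a band $B$ all terms of $v$ but one are constant, so $F$ is the strip coordinate of $B$ up to a translation. Let $J=J(B,B')$ be a joint at the end of stage $j$, and let $G_J$ be the union of the arcs of orbits going from the exit side of $B$ to the entry side of $B'$. The function $v$ is constant on each of these two sides, so $F$ maps $G_J$ homeomorphically onto a rectangle $[x,x']\times J$. The interiors of these arcs meet no band of stage $j$ or earlier. They meet no later heavy band either, since their points are not free in either direction. So only later light bands contribute to $x'-x$, and $x'-x\leq\epsilon_j$.

Define $\xi^j$ on $S$ to be $\xi_B^j$ on each band $B$ present at the end of stage $j$, $\xi_J^j\circ u$ on each set $G_J$, and zero elsewhere. By (ii) and (iii) in Proposition~\ref{energy}, it is continuous. Its support is covered by finitely many compact rectangles in the coordinate $F$, on each of which it is Lipschitz. So it is locally Lipschitz and compactly supported. It equals $1$ on $K$, and $D(\xi^j)<2/j$ by (i) and \eqref{gap}.

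In the unit disk, the Poincar\'e inequality gives a positive lower bound for the Dirichlet integrals of compactly supported functions equal to $1$ on a fixed set with nonempty interior. Hence $S$ is not conformally a disk, and the uniformization theorem gives a conformal map $h:\C\to S$. Then $f=F\circ h$ is entire and $u\circ h=\im f$ is harmonic. Since $v$ increases along the orbits of $\Phi$, the map $h$ is also a topological equivalence between the potential flow of $f$ and $\Phi$.
\end{proof}

In view of the last sentence, Theorem~\ref{flows} is a consequence of the following result, which does not use the balance condition.

\begin{proposition}
Every saddle flow has a height function for which each regular point lies on a complete section.
\end{proposition}

\begin{proof}
By Theorem~\ref{KB} there is a height function $u_0$. Composing it with the arctangent, we may assume that it is bounded. For the moment, heights and sections refer to $u_0$.

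We first show that from each regular point $z$ there starts a section $\gamma:[u_0(z),y^*)\to\R^2$ which is \emph{escaping}: any compact set is missed by $\varphi(\gamma(y))$ for all $y$ close to $y^*$. Let $M(p)$ be the supremum of the heights reached by sections going up from $p$. Put $p_0=z$, and choose a section from $p_k$ up to a point $p_{k+1}$ with $2u_0(p_{k+1})\geq u_0(p_k)+M(p_k)$. These sections together form $\gamma$, and $M(p_k)\to y^*$.

Suppose that the orbits $\varphi(\gamma(y_n))$, with $y_n\to y^*$, accumulate at a point $q$. We may take $q$ regular, since orbits accumulating at a saddle also accumulate at one of its separatrices. Take a section through $q$ reaching a height $y^*+\eta$, $\eta>0$. It shares with $\gamma$ heights arbitrarily close to $y^*$, so we can pass to it after any $p_k$. Then $M(p_k)\geq y^*+\eta$ for all $k$, a contradiction. Thus $\gamma$ is escaping. In the same way there are escaping sections going down.

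Next, let $\sigma$ be a section on a compact interval $[a,b]$. For the dense set of heights $y\in(a,b)$ such that $\varphi(\sigma(y))$ is dividing, let $U_y$ be the region above this orbit. Then $\Cl U_{y'}\subset U_y$ whenever $y<y'$. As in Urysohn's lemma, the function
$$s_\sigma(z)=\frac{\sup\bigl(\{a\}\cup\{y:z\in U_y\}\bigr)-a}{b-a}$$
is continuous. It is constant on orbits and nondecreasing along all sections, and it increases by $1$ along $\sigma$. It is also constant on any connected set which misses the orbits through $\sigma$.

Take a dense sequence $(z_j)$ of regular points, with an escaping section going up and another going down from each $z_j$. For every $k\geq1$ choose, in each of these two sections, a compact arc $\sigma$ whose orbits miss the disk $\{|z|\leq j+k\}$. Let
$$u=u_0+\sum_\sigma\bigl(s_\sigma-s_\sigma(0)\bigr),$$
the sum being over all the choices made. The sum is locally finite, so $u$ is a height function. It tends to $\infty$ along each of the chosen upward sections, and to $-\infty$ along each of the downward ones.

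Finally, any regular point can be joined, inside a tubular neighbourhood, by an upward section to some $z_j$ and by a downward section to some $z_{j'}$. Continuing along the corresponding escaping sections, and reparametrizing by $u$, we obtain a complete section through that point.
\end{proof}

\end{document}
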